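\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{{\left\|#1\right\|}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Controllability of Congested Crowds Through Agents}
\author{Claude}
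\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent We determine which configurations of a crowd can be
  produced, from every initial state, by agents who act only through
  their positions. The crowd consists of several populations, each an
  entropy solution to a conservation law with congestion in $\R^d$. For
  isotropic, exponentially decaying interactions with the agents, the
  conservation of mass and the comparison principle are the only
  obstructions to approximate controllability in $L^1$. Moreover, the
  agents need not know where the crowd is: one open loop strategy brings
  all data in a compact set to the same target. A single agent suffices
  if the crowd has no motion of its own. Under general nonlocal
  interactions, finitely many arbitrarily slow agents capture the crowd
  in an arbitrarily short time and then make it follow a prescribed
  evolution.

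  \medskip

  \noindent\textit{2020~Mathematics Subject Classification:} 35L65,
  93B05, 93C20, 76A30.
\end{abstract}

\section{Introduction}
\label{sec:I}

We study how far a crowd can be governed by \emph{agents}, such as
guides, shepherd dogs or police officers. The crowd is represented by
densities and the agents by points. An agent attracts or repels the
individuals around it, and its only choice is where to go.

The crowd lives in $\R^d$ and consists of $n$ populations, with
densities $\rho = (\rho^1,\ldots,\rho^n)$ taking values between $0$ and
a maximal density $R$. The $N$ agents are located at $p^1(t),\ldots,
p^N(t)$. The evolution is given by
\begin{equation}
  \label{eq:1}
  \left\{
    \begin{array}{l@{\qquad}l}
      \displaystyle
      \partial_t \rho^i + \nabla_x \cdot
      \Big[ q^i(\rho^i) \Big( v^i\big(t,\rho(t)\big)(x)
      + \sum_{\alpha=1}^N w^i\big(x-p^\alpha(t)\big) \Big) \Big] = 0,
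      & i = 1,\ldots,n,
      \\[12pt]
      \dot p^\alpha = u^\alpha(t), & \alpha = 1,\ldots,N.
    \end{array}
  \right.
\end{equation}
The mobility $q^i$ vanishes at $0$ and at $R$, so that shocks and jams
form. The drift $v^i$ contains the preferred paths and the nonlocal
interactions within the crowd. The kernel $w^i$ is the reaction of the
$i$-th population to an agent, and the velocities $u^\alpha$ are the
controls.

Systems of this kind were introduced by Borsche, Colombo, Garavello and
Meurer~\cite{BCGM}, following~\cite{CGL,CL}. They prove well posedness,
and show numerically how guides lead tourists and how the police
separates two groups of hooligans. These examples raise a question that
well posedness does not address: \emph{which configurations can the
  agents produce?}

We answer it for isotropic and exponentially decaying kernels. If two
populations react to the agents in the same way, possibly after
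exchanging occupied and empty space, the comparison principle ties them
together. We prove that, apart from the conservation of mass, there is
no other obstruction. In particular, any other difference between the
reactions of the populations, however slight, allows one agent to give
each of them an independently prescribed shape.

We also prove that the strategy can be chosen \emph{independently of the
  initial datum}, within any compact set of data with given masses. This
is a nonlinear effect. If $q(\rho) = \rho$ and $v=0$, every strategy
preserves the $L^1$ distance between solutions, so no strategy can serve
two different data with arbitrary accuracy. In~\eqref{eq:1}, the agents
use shocks to erase the memory of the initial state.

Section~\ref{sec:EX} applies these results to two situations modeled on
those in~\cite{BCGM}. In the first, a guide arranges a group without
knowing its position or even its size. In the second, we decide when the
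police can separate two groups that are mixed together.

Earlier work on control by agents concerns mainly the region occupied by
the crowd. Confinement results for set valued evolutions are due to
Colombo and Pogodaev~\cite{CP1,CP2} and to Bressan and Zhang~\cite{BZ};
see~\cite{Pog} for supports of solutions to conservation laws. Bressan,
Mazzola and Nguyen~\cite{BMN} give necessary conditions and sufficient
conditions for one agent to control such a set. For densities, the
controllability and stabilization results we know of concern continuity
equations without congestion. They use a vector field chosen freely in a
given region~\cite{DMR,PR}, or control finitely many
observables~\cite{GPS}; see~\cite{SDL} for optimal control by leaders.
For entropy solutions, controllability has been studied with boundary
and source controls, see for instance~\cite{AM,AN,DP}. To our knowledge,
no controllability theorem for the densities in~\eqref{eq:1} was
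available, even for $n=1$ and $v=0$.

The proof has two main parts. The first is a Chow--Rashevskii argument
for the irreversible Kru\v zkov flows. Lie brackets are a classical tool
in infinite dimensional control~\cite{AC,AS}, and our use of a distance
function goes back to Bony~\cite{Bony}. Here, the $L^1$ contraction
reduces the problem to smooth states. We then show that the brackets
distinguish any two populations not tied by the comparison principle.
The second part drives all data to the same jam, by pushing the crowd
against hyperplanes. These pushes are a dynamical counterpart of
Blaschke's shaking of sets~\cite{CCG}, and the idea of resetting an
unknown state is familiar from sensorless manipulation~\cite{EM}. One
radial push would not suffice, since it admits many star shaped jams, as
shown by Perugini and Radici~\cite{PeRa}. Finally, as in the confinement
results above, a fast agent imitates a distribution of agents.

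Section~\ref{sec:AR} contains the assumptions and the main results,
Section~\ref{sec:EX} the two applications and Section~\ref{sec:TD} all
the proofs.

\section{Analytical Results}
\label{sec:AR}

Let $d \geq 2$, $n \geq 1$ and $R>0$. We set
\begin{displaymath}
  X = L^1(\R^d;[0,R]^n), \qquad
  \norm{\rho} = \sum_{i=1}^n \norm{\rho^i}_{L^1}, \qquad
  X_M = \Big\{ \rho \in X \colon \int_{\R^d} \rho^i = M_i
  \mbox{ for all } i \Big\}.
\end{displaymath}
The masses $M_i$ are positive, and the populations are numbered so that
$M_1 \leq \cdots \leq M_n$. By $C^2_b$ we denote the $C^2$ maps that are
bounded together with their first and second derivatives. The
assumptions are the following.
\begin{description}
\item[(q)] Each $q^i \in C^\infty([0,R];\R)$ vanishes at $0$ and $R$,
  and is positive and real analytic on $\left]0,R\right[$.
\item[(w)] Each $w^i \in C^\infty(\R^d;\R^d)$ is not identically zero
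  and satisfies $w^i(Ox) = O\,w^i(x)$ for all orthogonal matrices $O$.
  For some $\gamma>0$, $w^i$ and each of its derivatives are
  $O(e^{-\gamma|x|})$.
\item[(v)] Each $v^i \colon [0,T] \times X_M \to C^2_b(\R^d;\R^d)$ is
  continuous and bounded, and is Lipschitz continuous in $\rho$,
  uniformly in $t$.
\end{description}
Condition~\textbf{(w)} allows finite range kernels, as well as kernels
that attract at some distances and repel at others.
Condition~\textbf{(v)} holds for the sum of a field in $C^2_b$ and any of
the nonlocal operators $\mathcal{A}^i$ in~\cite[Section~3]{BCGM}, with a
convolution kernel in $C^3_c$. The drift need not be small.

\begin{definition}
  \label{def:sol}
  Given Lipschitz paths $p^1,\ldots,p^N$, a map $\rho \in
  C^0([0,T];X_M)$ is a \emph{solution} to~\eqref{eq:1} if each $\rho^i$
  is a Kru\v zkov solution~\cite{Kru} to $\partial_t \rho^i + \nabla_x
  \cdot (q^i(\rho^i) V^i) = 0$, where $V^i(t,x) = v^i(t,\rho(t))(x) +
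  \sum_\alpha w^i(x-p^\alpha(t))$.
\end{definition}

If $v=0$, every datum in $X_M$ yields a unique solution. Under
\textbf{(v)}, the same holds for data of bounded variation, by
Lemma~\ref{lem:basic} below and the fixed point argument of~\cite{BCGM}.
For rougher data, our statements apply to every solution.

\begin{definition}
  \label{def:twins}
  The populations $i$ and $j$ are \emph{twins} if
  \begin{displaymath}
    q^i(\xi)\, w^i(x) = q^j(\xi)\, w^j(x)
    \qquad \mbox{for all } \xi \in [0,R],\ x \in \R^d,
  \end{displaymath}
  and they are \emph{mirror twins} if
  \begin{displaymath}
    q^i(\xi)\, w^i(x) = -\,q^j(R-\xi)\, w^j(x)
    \qquad \mbox{for all } \xi \in [0,R],\ x \in \R^d.
  \end{displaymath}
  A state $\rho \in X$ is \emph{ordered} if $\rho^i \leq \rho^j$ for all
  twins $i<j$, and $\rho^i + \rho^j \leq R$ for all mirror twins $i,j$.
  The set of ordered states is denoted by $\cO$.
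\end{definition}

If no two distinct populations are twins or mirror twins, and in
particular if $n=1$, then every state is ordered.

\begin{theorem}
  \label{thm:one}
  Let~\textbf{(q)} and~\textbf{(w)} hold, with $v=0$ and $N=1$. Fix $p_o
  \in \R^d$. For $\bar\rho \in X_M$, the following are equivalent.
  \begin{enumerate}
  \item $\bar\rho$ is ordered.
  \item For every $\rho_o \in X_M$ and $\epsilon>0$, there are $T>0$ and
    a Lipschitz path $p$ with $p(0) = p_o$ such that the solution with
    datum $\rho_o$ satisfies $\norm{\rho(T) - \bar\rho} \leq \epsilon$.
  \item For every compact set $\cK \subset X_M$ and $\epsilon>0$, there
    are $T>0$ and one Lipschitz path $p$ with $p(0) = p_o$ such that
    \emph{all} solutions with datum in $\cK$ satisfy $\norm{\rho(T) -
      \bar\rho} \leq \epsilon$.
  \end{enumerate}
\end{theorem}

For instance, $\cK$ may consist of all data in $X_M$ with support in a
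given ball and total variation below a given bound.

\begin{corollary}
  \label{cor:iff}
  In the setting of Theorem~\ref{thm:one}, every state in $X_M$ can be
  steered arbitrarily close to every other one if and only if no two
  distinct populations are twins or mirror twins.
\end{corollary}

One agent cannot overcome an arbitrary drift: a constant drift of
modulus larger than $N \norm{w^i}_{L^\infty}$ prevents the barycenter of
$\rho^i$ from moving upstream. Sufficiently many agents can, even if they
hardly move.

\begin{theorem}
  \label{thm:many}
  Fix $T>0$ and let~\textbf{(q)}, \textbf{(w)} and~\textbf{(v)} hold.
  Let $\cK \subset X_M$ be compact and let $\bar\rho \in C^0([0,T]; \cO
  \cap X_M)$. For all $\epsilon>0$, $U>0$ and $\tau \in
  \left]0,T\right]$, there are $N$ and smooth paths $p^1,\ldots,p^N$,
  with $|\dot p^\alpha| \leq U$, such that every solution
  to~\eqref{eq:1} with datum in $\cK$ satisfies
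  \begin{displaymath}
    \norm{\rho(t) - \bar\rho(t)} \leq \epsilon
    \qquad \mbox{for all } t \in [\tau,T].
  \end{displaymath}
\end{theorem}

The requirement $\bar\rho(t) \in \cO$ cannot be dropped, since for $v=0$
the set $\cO$ is invariant for any number of agents, see
Lemma~\ref{lem:order}.

The results are qualitative. In Theorem~\ref{thm:one}, the time and the
speed of the agent are not bounded a priori. In Theorem~\ref{thm:many},
the number of agents and their initial positions are part of the
strategy. Note also that~\textbf{(w)} excludes the particular long range
and anisotropic agent kernels used in the numerical examples
of~\cite{BCGM}.

\section{Two Applications}
\label{sec:EX}

\subsection{Guiding a Group of Unknown Size}

Let $n=1$, $N=1$ and $v=0$. Suppose that the guide does not know how many
people are in the group. The goal is then a family of targets
$\bar\rho_m \in X$, one for each mass $m \geq 0$, with
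$\norm{\bar\rho_m} = m$. For example, the group may be asked to fill the
places in a hall in a given order.

\begin{proposition}
  \label{prop:guide}
  Let~\textbf{(q)} and~\textbf{(w)} hold, and assume that $\bar\rho_m
  \leq \bar\rho_{m'}$ for $m \leq m'$. For every compact $\cK \subset X$
  and $\epsilon>0$, there are $T>0$ and one Lipschitz path of the guide,
  starting from any given point, such that every solution with datum
  $\rho_o \in \cK$ satisfies $\norm{\rho(T) - \bar\rho_m} \leq
  \epsilon$, where $m = \norm{\rho_o}$.
\end{proposition}

By the comparison principle, the conclusion fails if $m \mapsto
\bar\rho_m$ is not monotone. The proof of the proposition is in
Section~\ref{sec:TD}.

\subsection{Separating Two Groups}

Let $n=2$ and let the agents be police officers. The two groups may
initially overlap in any way, and their mutual aggression is encoded in
the drift.

\begin{proposition}
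  \label{prop:police}
  Let~\textbf{(q)}, \textbf{(w)} and~\textbf{(v)} hold, and let
  $\bar\rho \in X_M$ satisfy $\bar\rho^1 \bar\rho^2 = 0$.
  \begin{enumerate}
  \item If the groups are not twins, then for all compact $\cK \subset
    X_M$, $\epsilon>0$ and $\tau \in \left]0,T\right]$, finitely many
    arbitrarily slow officers keep every solution with datum in $\cK$
    within $\epsilon$ of $\bar\rho$ during $[\tau,T]$.
  \item If the groups are twins and $q^1(\xi)\, v^1 = q^2(\xi)\, v^2$
    for all $\xi$, then the overlap $\int \min\{\rho^1,\rho^2\} \dd x$
    never decreases, whatever the officers do.
  \end{enumerate}
\end{proposition}

The proof is in Section~\ref{sec:TD}. As an example, take $R=1$,
$q^1(\xi) = q^2(\xi) = \xi(1-\xi)$ and $w^2 = \lambda\, w^1$ with
$\lambda \neq 0$. For $\lambda=1$ the groups are twins. For $\lambda=-1$
they are pushed in opposite directions, as in~\cite[Section~3.3]{BCGM}.
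They are then mirror twins and can be separated. For every other
$\lambda$, even very close to $1$, each group can be given an arbitrary
shape.

\section{Technical Details}
\label{sec:TD}

We assume~\textbf{(q)} and~\textbf{(w)} from now on. Set $\cS =
C_c^\infty(\R^d;[0,R]^n)$ and $\norm{\rho}_{BV} = \norm{\rho} + \sum_i
\mathrm{TV}(\rho^i)$. A \emph{field} is a piecewise continuous map $V
\colon [0,T] \to C^2_b(\R^d;\R^d)^n$. It defines the uncoupled equations
\begin{equation}
  \label{eq:V}
  \partial_t \rho^i + \nabla_x \cdot \big(q^i(\rho^i)\, V^i(t,x)\big) = 0,
  \qquad i=1,\ldots,n .
\end{equation}

\begin{lemma}
  \label{lem:basic}
  For every datum in $X$, \eqref{eq:V} has a unique Kru\v zkov solution
  in $C^0([0,T];X)$, and the masses are conserved. Let $\rho$ and
  $\sigma$ be solutions with fields $V$ and $W$. Then, with $C$ depending
  only on $d$ and $q$:
  \begin{enumerate}
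  \item If $V=W$, each $\int (\rho^i - \sigma^i)^+ \dd x$ is
    nonincreasing, and so is $\norm{\rho - \sigma}$. This also holds for
    nonintegrable solutions with values in $[0,R]$.
  \item The support of $\sigma$ spreads with speed at most $C
    \norm{W(t)}_{L^\infty}$.
  \item $\norm{\sigma(t)}_{BV} \leq \norm{\sigma(0)}_{BV} \exp\big(C
    \int_0^t \norm{W}_{C^2} \dd s\big)$.
  \item Let $\sigma(0) \in BV$. If $B = \R^d$, or if $B$ is a ball
    containing the $1$-neighborhood of $\spt\sigma(s)$ for all $s \leq
    t$, then
    \begin{equation}
      \label{eq:stab}
      \norm{\rho(t) - \sigma(t)} \leq \norm{\rho(0) - \sigma(0)}
      + C \int_0^t \norm{V-W}_{C^1(B)} \, \norm{\sigma}_{BV} \dd s .
    \end{equation}
  \item If fields $V_m$, bounded in $C^2_b$ uniformly in $m$ and $t$,
    converge to the field $V$ in distributions, then the solutions at
    time $T$ converge, uniformly for data in compact subsets of $X$.
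  \end{enumerate}
\end{lemma}

\begin{proof}
  Existence, uniqueness, 1.\ and~2.\ belong to Kru\v zkov's
  theory~\cite{Kru}. Estimates~3.\ and~4.\ are also standard,
  see~\cite{KR,LM}; we recall why they hold in this form. For the
  vanishing viscosity approximations, Kato's inequality gives
  \begin{align*}
    \tfrac{\mathrm{d}}{\mathrm{d}t} \norm{\partial_{x_j}\sigma^i}_{L^1}
    &\leq \norm{\nabla_x \cdot (q^i(\sigma^i)\, \partial_{x_j} W^i)}_{L^1},
    \\
    \tfrac{\mathrm{d}}{\mathrm{d}t} \norm{\rho^i - \sigma^i}_{L^1}
    &\leq \norm{\nabla_x \cdot (q^i(\sigma^i) (V^i - W^i))}_{L^1}.
  \end{align*}
  Since $q^i(\xi) \leq C\xi$, we obtain~3., as well as~\eqref{eq:stab}
  for $B=\R^d$ with $\norm{\sigma}_{BV}$ replaced by its bound in~3. Using
  the latter on consecutive short time intervals gives~\eqref{eq:stab}
  for $B=\R^d$. To localize, replace $W$ by $\zeta W + (1-\zeta) V$,
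  where the cutoff $\zeta$ is supported in $B$, equals $1$ near the
  support of $\sigma$ and satisfies $|\nabla\zeta| \leq 2$. Then $\sigma$
  is still a solution.

  By~1., it suffices to prove~5.\ for one datum in $\cS$. By~2., 3.\
  and~\eqref{eq:stab} with $V=0$, the solutions are relatively compact in
  $C^0([0,T];X)$. The inequalities for smooth entropies are affine in
  $V_m$ and $\nabla_x \cdot V_m$, so they pass to the limit. Uniqueness
  concludes the proof.
\end{proof}

\begin{lemma}
  \label{lem:order}
  The set $\cO$ is closed and convex, and it meets $X_M$. Every $\rho
  \in X$ is a limit of elements of $\cS$ with the same masses, which can
  be taken in $\cO$ if $\rho \in \cO$. The set $\cO$ is invariant
  for~\eqref{eq:V} whenever $V^i(t) = w^i * \mu(t)$, where $\mu(t)$ is a
  finite sum of Dirac masses or a bounded function.
\end{lemma}

\begin{proof}
  Closedness and convexity are clear. If $\beta \geq 0$ has unit mass
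  and is small in $L^\infty$, then $(M_i \beta)_i \in \cO \cap X_M$. To
  approximate $\rho$, set it to zero outside a large ball, put the
  removed masses $m_i$ back as $m_i\beta$, with $\beta$ a translate of a
  fixed bump of unit mass supported outside the ball, and mollify. These
  operations preserve the inequalities defining $\cO$.

  If $i,j$ are twins, $\rho^i$ and $\rho^j$ are Kru\v zkov solutions to
  the same equation. If they are mirror twins, so are $\rho^i$ and
  $R-\rho^j$. Invariance follows from~1.\ in Lemma~\ref{lem:basic}.
\end{proof}

We first work with idealized controls. By~\textbf{(w)}, for every unit
vector $\nu$,
\begin{displaymath}
  \int_{\R^d} w^i(y) \sin(k\, \nu \cdot y) \dd y = \omega_i(k)\, \nu ,
\end{displaymath}
where $\omega_i$ is odd, real analytic on $\R$ and independent of $\nu$.
Since $w^i$ is odd, its Fourier transform is $\widehat{w^i}(k\nu) = -\ii\,
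\omega_i(k)\, \nu$. Hence $\omega_i$ has only isolated zeros, and
$\omega_j = \lambda\, \omega_i$ if and only if $w^j = \lambda\, w^i$.
Moreover,
\begin{equation}
  \label{eq:wave}
  f(x) = c \cos(k\, \nu \cdot x + \theta)
  \quad \Longrightarrow \quad
  (w^i * f)(x) = c\, \omega_i(k) \sin(k\, \nu \cdot x + \theta)\, \nu .
\end{equation}
A \emph{program} is a piecewise constant map $t \mapsto f(t,\cdot)$ on a
bounded interval, whose values are plane waves as in~\eqref{eq:wave},
with $k>0$ and $c,\theta \in \R$. We denote by $S^f_t \rho_o$ the
solution to~\eqref{eq:V} with $V^i = w^i * f$, and by $S^f\rho_o$ its
final value. The maps $S^f$ are nonexpansive in each component and
preserve $\cO$. Programs can be concatenated. Replacing $f(t,x)$ by
$\lambda f(\lambda t,x)$ only reparametrizes the trajectories, so a
program can be run in any positive time.

Although $f$ changes sign, it can be realized by identical slow agents.

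\begin{lemma}
  \label{lem:agents}
  Let $f$ be a program on $[0,T]$, let $B$ be a ball and let $U,\delta >
  0$. There are $N$ and smooth paths with $|\dot p^\alpha| \leq U$ such
  that, for all $i$,
  \begin{displaymath}
    \int_0^T \Big\| \sum_{\alpha=1}^N w^i(\cdot - p^\alpha(t))
    - w^i * f(t) \Big\|_{C^1(B)} \dd t \leq \delta .
  \end{displaymath}
\end{lemma}

\begin{proof}
  After a mollification in time, which produces an arbitrarily small
  error, we have $f = -\nabla_x \cdot Y$, where $Y(t,x)$ is smooth and
  bounded with all its derivatives. For small $h>0$, place one agent at
  \begin{displaymath}
    p^z(t) = z + h^d\, Y(t,z)
    \qquad \mbox{for each } z \in h\mathbb{Z}^d \mbox{ with } |z| \leq 1/h .
  \end{displaymath}
  The speeds are $O(h^d)$. All the limits below hold in $C^1(B)$,
  uniformly in $t$, as $h \to 0$. By the exponential decay of $w^i$, the
  lattice points with $|z|>1/h$ give a vanishing contribution, so we may
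  sum over all of $h\mathbb{Z}^d$. Taylor's formula gives
  \begin{displaymath}
    \sum_z w^i(x - p^z) = \sum_z w^i(x-z)
    - h^d \sum_z Dw^i(x-z)\, Y(t,z) + O(h^d).
  \end{displaymath}
  The first sum tends to $0$ by Poisson's summation formula, since
  $\widehat{w^i}$ is a Schwartz function vanishing at the origin. The
  second term is a Riemann sum, and it converges to $-\int Dw^i(x-z)\,
  Y(t,z) \dd z = -w^i * (\nabla_x \cdot Y) = w^i * f$.
\end{proof}

The next proposition erases the initial datum.

\begin{proposition}
  \label{prop:sync}
  For every compact $\cK \subset X_M$ and $\epsilon>0$, there is a
  program $f$ such that $S^f(\cK)$ has diameter at most $\epsilon$.
\end{proposition}

\begin{proof}
  Since programs are nonexpansive, we may assume that $\cK$ is finite and
  consists of compactly supported states. Programs preserve these
  properties and never increase the distance between $i$-th components.
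  We can therefore treat one population at a time, and we drop its index.
  Let its data be supported in $B_o = \{|x| \leq r_o\}$. Choose $k \in
  \left]0,\pi/r_o\right[$ with $\omega(k) \neq 0$. By~\eqref{eq:wave},
  for every unit vector $\nu$ a program produces the flow $P^\nu_t$ of
  \begin{displaymath}
    \partial_t \rho - \nabla_x \cdot \big( q(\rho) \sin(k\, \nu \cdot x)\,
    \nu \big) = 0 .
  \end{displaymath}

  \paragraph{Pushing against a hyperplane.}
  Let $\rho$ be supported in $B_o$. The equation decouples along the
  lines parallel to $\nu$. For a.e.\ $y \in \nu^\perp$, the function
  $u(t,s) = (P^\nu_t\rho)(y+s\nu)$ is the Kru\v zkov solution to
  $\partial_t u = \partial_s (q(u) \sin ks)$. Hence $H(t,s) =
  \int_s^\infty u(t,r) \dd r$ is Lipschitz continuous and solves
  \begin{equation}
    \label{eq:HJ}
    \partial_t H + \sin(ks)\, q(-\partial_s H) = 0
  \end{equation}
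  almost everywhere. It is also a viscosity solution~\cite{CrL}, because
  the primitives of the vanishing viscosity approximations of $u$ solve
  the viscous version of~\eqref{eq:HJ} and converge uniformly to $H$.

  By~\eqref{eq:HJ}, $H(t,0) = m$ is constant, and $H(t,s)$ is
  nonincreasing in $t$ for $s \in [0,r_o]$. The same holds with $-\nu$ in
  place of $\nu$, so $P^\nu_t\rho$ remains supported in $B_o$. Since $0
  \leq u \leq R$, we have $H(t,s) \geq (m-Rs)^+$ for $s \geq 0$. We claim
  that
  \begin{equation}
    \label{eq:pack}
    H_\infty(s) := \lim_{t \to \infty} H(t,s) = (m - Rs)^+
    \qquad \mbox{for } s \in [0,r_o].
  \end{equation}
  The convergence is uniform, so $H_\infty$ is a viscosity subsolution to
  $\sin(ks)\, q(-H_\infty') = 0$ in $\left]0,r_o\right[$. Let $G$ be
  smooth on $[0,r_o]$, with $-R < G' < 0$ and $G > (m-Rs)^+$. Then
  $H_\infty - G$ is negative at both endpoints. It has no interior
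  maximum, because $\sin(ks)\, q(-G') > 0$. Thus $H_\infty < G$. Such
  functions $G$ approximate $(m-Rs)^+$ uniformly, which
  proves~\eqref{eq:pack}.

  \paragraph{Minimizing the second moment.}
  Let $E(\rho) = \int |x|^2 \rho \dd x$. Fix $\rho$ supported in $B_o$,
  and let $\rho_j$ be a minimizing sequence for $E$ in the orbit of
  $\rho$ under all finite compositions of the maps $P^\nu_t$. For the
  datum $\rho_j$, set $D_j^\nu(y,s) = H(0,s) - (m-Rs)^+$, so that $0 \leq
  D_j^\nu \leq R\, r_o$. Since $\int_0^\infty s^2 u \dd s = \int_0^\infty
  2sH \dd s$, \eqref{eq:pack} gives
  \begin{displaymath}
    \int_{\nu^\perp} \int_0^{r_o} 2s\, D_j^\nu \dd s \dd y
    \leq E(\rho_j) - \lim_{t\to\infty} E(P^\nu_t \rho_j) \to 0
  \end{displaymath}
  uniformly in $\nu$. As $D_j^\nu$ is bounded and vanishes for $|y|>r_o$,
  also $\iint D_j^\nu \dd s \dd y \to 0$ uniformly in $\nu$. On each
  line, with $u = u(0,\cdot)$,
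  \begin{displaymath}
    R \int_0^{r_o} D_j^\nu \dd s
    = R \int_0^\infty s\, u(s) \dd s - \frac{m^2}{2}
    = \iint_{0<r<s} u(s) \big(R - u(r)\big) \dd r \dd s .
  \end{displaymath}
  Integrate in $y$ and $\nu$, and set $x = y+s\nu$, $x' = y+r\nu$. Then
  $(s-r,\nu)$ are the polar coordinates of $x-x'$, and $r>0$ means $x'
  \cdot (x-x') > 0$. We obtain
  \begin{equation}
    \label{eq:two}
    \iint_{x' \cdot (x-x') > 0}
    \frac{\rho_j(x) \big(R - \rho_j(x')\big)}{|x-x'|^{d-1}} \dd x \dd x'
    \to 0 .
  \end{equation}

  \paragraph{The limit is a saturated ball.}
  Along a subsequence, $\rho_j$ converges weakly$^*$ in $L^\infty$ to
  some $\rho_*$. Tensor products pass to weak$^*$ limits,
  so~\eqref{eq:two} gives $\rho_*(x)(R - \rho_*(x')) = 0$ a.e.\ in the
  open set $\{x' \cdot (x-x')>0\}$. Let $A$ be the support of the measure
  $\rho_* \dd x$. It follows that, for every $x \in A \setminus \{0\}$,
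  $\rho_* = R$ a.e.\ in the ball having the segment $[0,x]$ as a
  diameter. The closure of this ball is thus contained in $A$.

  In particular, $A$ contains the point of modulus $|x|\cos\vartheta$ in
  any direction forming an angle $\vartheta<\pi/2$ with $x$. Iterate this
  $\ell$ times with angle $\vartheta/\ell$, where now $\vartheta \in
  [0,\pi]$ is arbitrary. Since $\cos^\ell(\vartheta/\ell) \to 1$, $A$ is
  closed and $d \geq 2$, the set $A$ contains the whole sphere of radius
  $|x|$. Taking $x \in A$ of maximal modulus $r_*$, we conclude that
  $\rho_* = R\, \chi_{\{|x| \leq r_*\}}$. The radius $r_*$ is determined
  by the mass, and $\norm{\rho_j - \rho_*}_{L^1} = 2 \int_{|x|>r_*}
  \rho_j \to 0$.

  \paragraph{Conclusion.}
  Each datum can thus be brought arbitrarily close to $\rho_*$ by
  finitely many maps $P^\nu_t$. These maps fix $\rho_*$, since for this
  datum $H(0,s) = (m-Rs)^+$ on every half line. Being nonexpansive, they
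  keep close to $\rho_*$ any datum that is already close to it. It
  suffices to treat the finitely many data one after the other.
\end{proof}

The next proposition builds the target.

\begin{proposition}
  \label{prop:local}
  Let $\rho_0,\rho_1 \in \cO$ have the same masses and let $\epsilon>0$.
  There is a program $f$ such that
  \begin{displaymath}
    \norm{S^f \rho_0 - \rho_1} \leq \epsilon
    \qquad \mbox{and} \qquad
    \sup_t \norm{S^f_t \rho_0 - \rho_0}
    \leq \norm{\rho_1 - \rho_0} + 2\epsilon .
  \end{displaymath}
\end{proposition}

\begin{proof}
  Let $\Omega$ be the open ball in $L^1(\R^d;\R^n)$ with center $\rho_0$
  and radius $\norm{\rho_1 - \rho_0} + \epsilon$. For $\sigma \in
  L^1(\R^d;\R^n)$ define
  \begin{displaymath}
    \Lambda(\sigma) = \inf_f \,\max\Big\{ \norm{S^f\rho_0 - \sigma},\
    \sup_t \operatorname{dist}(S^f_t\rho_0, \Omega) \Big\},
  \end{displaymath}
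  the infimum being over all programs. Then $\Lambda$ is $1$-Lipschitz
  and $\Lambda(\rho_0) = 0$. We must show that $\Lambda(\rho_1) = 0$. By
  concatenation and nonexpansiveness,
  \begin{equation}
    \label{eq:Lyap}
    \Lambda(S^f\sigma) \leq \Lambda(\sigma)
    \qquad \mbox{whenever } S^f_t\sigma \in \Omega \mbox{ for all } t .
  \end{equation}

  \paragraph{Neutral fluxes.}
  A \emph{flux} is a family of maps $F^i \in C^\infty(\R^d \times
  [0,R];\R^d)$, $i=1,\ldots,n$, that vanish for $\xi=0$ and $\xi=R$. For
  $\psi \in \cS$, let $\cN_F\psi$ have components $-\nabla_x \cdot
  [F^i(x,\psi^i(x))]$. For small $|t|$, the method of characteristics
  gives a classical solution $e^{t\cN_F}\psi \in \cS$ to $\partial_t\psi =
  \cN_F\psi$. It is smooth in $(t,x)$ and in any parameters on which
  $\psi$ depends smoothly. We call $F$ \emph{neutral} if, for all $\psi
  \in \cS \cap \Omega$,
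  \begin{equation}
    \label{eq:neutral}
    \Lambda(\psi + h\, \cN_F\psi) = \Lambda(\psi) + o(h)
    \qquad \mbox{as } h \to 0^\pm .
  \end{equation}
  Since $\Lambda$ is Lipschitz continuous, $F$ is neutral if and only if
  $\Lambda$ is constant along the classical solutions that lie in $\cS
  \cap \Omega$. Neutral fluxes have the following properties.
  \begin{enumerate}
  \item[(a)] \emph{If $f$ is a plane wave, $F^i = q^i(\xi)\, (w^i*f)(x)$
      is neutral.} Indeed, classical solutions are Kru\v zkov solutions,
    and running one backward amounts to replacing $f$ by $-f$.
    So~\eqref{eq:Lyap} applies in both directions.
  \item[(b)] \emph{They form a vector space.} Indeed, $e^{h\cN_F}
    e^{h\cN_G}\psi = \psi + h\, \cN_{F+G}\psi + O(h^2)$ in $L^1$.
  \item[(c)] \emph{A flux that is a $C^1_{\rm loc}$ limit of neutral
      fluxes is neutral.} Indeed, $\cN_F\psi \in L^1$ depends
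    continuously on $F$, and $\Lambda$ is Lipschitz continuous.
  \item[(d)] \emph{If $F,G$ are neutral and the flux $K$ satisfies
      $\cN_K\psi = \cN_F'(\psi)\, \cN_G\psi - \cN_G'(\psi)\, \cN_F\psi$
      on $\cS$, then $K$ is neutral.} Here $\cN_F'(\psi)\eta = -\nabla_x
    \cdot (\partial_\xi F(x,\psi)\, \eta)$, componentwise. Indeed,
    Taylor's formula gives
    \begin{displaymath}
      e^{-h\cN_F} e^{-h\cN_G} e^{h\cN_F} e^{h\cN_G}\psi
      = \psi + h^2 \cN_K\psi + O(h^3) \quad \mbox{in } L^1,
    \end{displaymath}
    and $\Lambda$ takes the value $\Lambda(\psi)$ on the left hand side.
    Exchanging $F$ and $G$ gives the other sign in~\eqref{eq:neutral}.
  \end{enumerate}

  \paragraph{Multipliers.}
  Let $Z = \{1,\ldots,n\} \times [0,R]$, with points $z = (i,\xi)$. For
  functions on $Z$, a prime denotes the derivative in $\xi$, and
  \emph{analytic} means real analytic for $0<\xi<R$. Consider fluxes
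  $F(s,z)\,\nu$ and $G(s,z)\,\nu$, with $s = \nu\cdot x$ and $F,G$
  scalar. In~(d), the terms containing $\nabla\psi$ under the divergence
  cancel:
  \begin{displaymath}
    \partial_\nu \big[ F' (\partial_s G + G' \partial_\nu\psi)
    - G' (\partial_s F + F' \partial_\nu\psi) \big]
    = -\partial_\nu \big[ G' \partial_s F - F' \partial_s G \big].
  \end{displaymath}
  Hence (d) applies with $K = (G' \partial_s F - F' \partial_s G)\, \nu$.

  For $k \in \R$, let $A_k$ be the space of the functions $g \in
  C^\infty(Z;\R)$ such that the real and imaginary parts of $g(z)\,
  e^{\ii k \nu\cdot x}\, \nu$ are neutral fluxes for all unit vectors
  $\nu$. Then $A_{-k} = A_k$, and the formula for $K$ gives
  \begin{equation}
    \label{eq:bracket}
    g \in A_k, \quad \tilde g \in A_l
    \quad \Longrightarrow \quad
    k\, g\, \tilde g' - l\, g'\, \tilde g \in A_{k+l} .
  \end{equation}
  By~(a) and~\eqref{eq:wave}, $A_k$ contains
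  \begin{displaymath}
    g_k(i,\xi) = \omega_i(k)\, q^i(\xi).
  \end{displaymath}
  Let $\cM$ be the set of the analytic $a \in C^\infty(Z;\R)$ such that
  $a A_k \subseteq A_k$ for all $k \neq 0$. It is an algebra containing
  the constants.

  Let $g,\tilde g \in A_k$ be analytic, with $k \neq 0$.
  By~\eqref{eq:bracket} with $l=-k$, we have $(g\tilde g)' \in A_0$.
  By~\eqref{eq:bracket} again, the derivative of an element of $A_0$
  multiplies each $A_l$, $l \neq 0$, into itself. Thus
  \begin{equation}
    \label{eq:mult}
    (g\, \tilde g)'' \in \cM .
  \end{equation}
  Next, let $a \in \cM$ and $k,l>0$. Applying~\eqref{eq:bracket} to
  $a g_k$ and $g_l$ gives
  \begin{displaymath}
    a\, (k\, g_k\, g_l' - l\, g_k'\, g_l) - l\, a' g_k\, g_l \in A_{k+l}.
  \end{displaymath}
  The first term belongs to $A_{k+l}$, hence so does $a' g_k g_l$.
  By~\eqref{eq:mult}, the operators
  \begin{displaymath}
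    L_2 a = (g_k^2\, a)'' \qquad \mbox{and} \qquad
    L_3 a = (g_k\, g_l\, g_{k+l}\, a')''
  \end{displaymath}
  map $\cM$ into itself, for all $k,l>0$. Finally, for $a,b \in \cM$ and
  $k>0$,
  \begin{equation}
    \label{eq:gamma}
    2\, g_k^2\, a'\, b' = L_2(ab) - a\, L_2 b - b\, L_2 a + ab\, L_2 1
    \in \cM .
  \end{equation}

  \paragraph{Multipliers separate all points, except those of twins.}
  Let $z = (i,\xi_o)$ with $0<\xi_o<R$, and let $\tilde z =
  (j,\tilde\xi_o) \in Z$. Assume that $a(z) = a(\tilde z)$ for all $a \in
  \cM$. We claim that
  \begin{equation}
    \label{eq:sep}
    \begin{array}{l}
      \mbox{either $i,j$ are twins and } \tilde\xi_o = \xi_o,
      \\
      \mbox{or $i,j$ are mirror twins and } \tilde\xi_o = R - \xi_o .
    \end{array}
  \end{equation}
  Fix $k,l>0$ with $\omega_i(k)\, \omega_i(l)\, \omega_i(k+l) \neq 0$,
  and use them to define $L_2$ and $L_3$.

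  We first find a local coordinate in $\cM$. The function $(q^i)^2$ has
  zeros of order at least $2$ at both $0$ and $R$, so its second
  derivative is not constant. By analyticity, $b = L_2 1 - (L_2 1)(z)$
  vanishes at $z$ to a finite order $r \geq 1$. For $\ell = 2,3$, the
  operator $L_\ell$ lowers the order of vanishing at $z$ by exactly
  $\ell$, provided that this order is at least $\ell$. Hence $y =
  L_2^{2r-2} L_3 (b^4) \in \cM$ satisfies $y(z) = 0$ and $y'(z) \neq 0$.

  By~\eqref{eq:gamma}, for all $\kappa>0$,
  \begin{displaymath}
    \omega_i(\kappa)^2 \big(q^i(\xi_o)\, y'(z)\big)^2
    = \omega_j(\kappa)^2 \big(q^j(\tilde\xi_o)\, y'(\tilde z)\big)^2 .
  \end{displaymath}
  It follows that $0<\tilde\xi_o<R$, that $y'(\tilde z) \neq 0$ and, by
  analyticity, that $\omega_j = \lambda\, \omega_i$ for some $\lambda
  \neq 0$. Thus $w^j = \lambda\, w^i$. Set $q = q^i$ and $\tilde q =
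  \lambda\, q^j$.

  By~\eqref{eq:gamma}, the analytic vector field $D = g_k^2\, y'\,
  \partial_\xi$ maps $\cM$ into itself. It does not vanish at $z$ or at
  $\tilde z$. For $a \in \cM$, we have $D^\ell a(z) = D^\ell a(\tilde z)$
  for all $\ell$. So $a$ takes the same values along the two integral
  curves of $D$ issuing from $z$ and $\tilde z$. This defines an analytic
  diffeomorphism $\Xi$ near $\xi_o$, with $\Xi(\xi_o) = \tilde\xi_o$ and
  \begin{displaymath}
    a(i,\xi) = a\big(j,\Xi(\xi)\big) \qquad \mbox{for all } a \in \cM .
  \end{displaymath}
  Apply this to $a$, $L_2 a$ and $L_3 a$. With $\phi = a(j,\cdot)$, we
  get
  \begin{equation}
    \label{eq:inter}
    \big(q^2\, (\phi\circ\Xi)\big)'' = (\tilde q^2 \phi)'' \circ \Xi,
    \qquad
    \big(q^3\, (\phi\circ\Xi)'\big)'' = (\tilde q^3 \phi')'' \circ \Xi .
  \end{equation}
  Taking for $a$ a polynomial in $y$, we can prescribe $\phi$, $\phi'$,
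  $\phi''$ and $\phi'''$ at any one point near $\tilde\xi_o$. We may
  therefore compare coefficients in~\eqref{eq:inter}. Those of $\phi'''$
  in the second identity and those of $\phi'$ in the first one give
  \begin{displaymath}
    q\, \Xi' = \tilde q \circ \Xi,
    \qquad\quad
    q^2\, \Xi'' + 4\, q\, q'\, \Xi' = 4\, (\tilde q\, \tilde q') \circ \Xi .
  \end{displaymath}
  Differentiating the former relation and multiplying by $q$ yields $q^2
  \Xi'' + q q' \Xi' = (\tilde q \tilde q') \circ \Xi$. Hence $\Xi'' = 0$,
  so that $\Xi(\xi) = c\,\xi + c_o$ and $\tilde q(c\,\xi + c_o) = c\,
  q(\xi)$ near $\xi_o$.

  By analyticity, the last identity holds on the whole interval where
  both $\xi$ and $c\,\xi + c_o$ lie in $\left]0,R\right[$. At each
  endpoint of this interval one side vanishes, hence so does the other.
  By~\textbf{(q)}, the affine map $\Xi$ then sends $[0,R]$ onto itself.
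  Either $\Xi(\xi) = \xi$ and $\lambda q^j = q^i$, or $\Xi(\xi) = R-\xi$
  and $\lambda q^j(R-\xi) = -q^i(\xi)$. Since $w^j = \lambda w^i$, this
  proves~\eqref{eq:sep}.

  \paragraph{Moving one population at a time.}
  Let $B$ be an open ball. We call $\psi \in \cS$ \emph{strictly ordered
    on $B$} if $\psi = 0$ outside $B$ and, at all points of $B$, we have
  $0<\psi^i<R$ for all $i$, $\psi^i<\psi^j$ for twins $i<j$, and $\psi^i
  + \psi^j < R$ for mirror twins. Fix such a $\psi$, an index $i$ and
  $\Phi \in C_c^\infty(B)$. We claim that there is a neutral flux $F$
  with
  \begin{equation}
    \label{eq:single}
    (\cN_F\psi)^i = -\nabla_x \cdot \big(q^i(\psi^i)\, \nabla\Phi\big),
    \qquad (\cN_F\psi)^j = 0 \quad \mbox{for } j \neq i .
  \end{equation}
  By a partition of unity and~(b), it suffices to consider $\Phi$
  supported in a small neighborhood of an arbitrary $x_o \in B$.

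  Let $z = (i,\psi^i(x_o))$, and let $J$ be the set of the indices $j$
  such that $w^j = \lambda_j w^i$ for some $\lambda_j$. Let $Z_o$ be the
  compact set formed by the points $(j,\psi^j(x_o))$ with $j \neq i$ and
  by the intervals $\{j\} \times [0,R]$ with $j \notin J$.
  By~\eqref{eq:sep}, each point of $Z_o$ is separated from $z$ by an
  element of $\cM$. By compactness, there is $\mathbf{a} =
  (a_1,\ldots,a_r) \in \cM^r$ with $\mathbf{a}(z) \notin
  \mathbf{a}(Z_o)$. Composing $\mathbf{a}$ with a smooth cutoff on
  $\R^r$, we obtain a function $a$ that equals $1$ near $z$ and $0$ near
  $Z_o$. It is a $C^1$ limit of polynomials in $\mathbf{a}$, so $a A_k
  \subseteq A_k$ for $k \neq 0$, by~(c).

  Whenever $\omega_i(k) \neq 0$, the function $g = a\, g_k /
  \omega_i(k)$ belongs to $A_k$. It does not depend on $k$, since it
  equals $\lambda_j\, a\, q^j$ on the components $j \in J$ and vanishes
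  on the others. By~(c), $g \in A_k$ for all $k$. Therefore, the flux
  $g(z)\, \nabla\Phi(x)$ is neutral for every trigonometric polynomial
  $\Phi$ and, by~(c) again, for every $\Phi \in C_c^\infty(\R^d)$. If
  $\Phi$ is supported close enough to $x_o$, this flux
  satisfies~\eqref{eq:single}.

  \paragraph{Density of the neutral directions.}
  Set $\kappa = q^i(\psi^i)$. We claim that the functions $\nabla_x \cdot
  (\kappa \nabla\Phi)$, with $\Phi \in C_c^\infty(B)$, are dense among
  the functions in $L^1(B)$ with zero integral. By the Hahn--Banach
  theorem, it suffices to show that every $\phi \in L^\infty(B)$
  annihilating them is constant.

  Such a $\phi$ solves $\nabla_x \cdot (\kappa\nabla\phi) = 0$ in
  distributions. Since $\kappa$ is smooth and positive in $B$, $\phi$ is
  smooth. Let $\zeta = \zeta_o(\psi^i/\delta) \in C_c^\infty(B)$, where
  $\zeta_o$ is smooth, vanishes on $[0,1]$ and equals $1$ on
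  $\left[2,\infty\right[$. We have $\kappa \leq C\psi^i$, and also
  $|\nabla\psi^i|^2 \leq C\psi^i$ because $\psi^i$ is nonnegative with
  bounded second derivatives. Testing the equation with $\zeta^2\phi$
  gives
  \begin{displaymath}
    \int_B \kappa\, \zeta^2 |\nabla\phi|^2
    \leq 4 \norm{\phi}_{L^\infty}^2 \int_B \kappa\, |\nabla\zeta|^2
    \leq C \left| \{ 0 < \psi^i \leq 2\delta \} \right| \to 0
    \qquad \mbox{as } \delta \to 0 .
  \end{displaymath}
  Thus $\phi$ is constant. By~(b), \eqref{eq:single} and the Lipschitz
  continuity of $\Lambda$, we conclude that
  \begin{equation}
    \label{eq:flat}
    \Lambda(\psi + h\,\eta) = \Lambda(\psi) + o(h)
  \end{equation}
  for all $\psi \in \Omega$ strictly ordered on $B$ and all $\eta \in
  L^1(B;\R^n)$ with zero integral.

  \paragraph{Conclusion.}
  By Lemma~\ref{lem:order}, we can approximate $\rho_0$ and $\rho_1$ by
  $\tilde\rho_0,\tilde\rho_1 \in \cS \cap \cO$ with the same masses. Let
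  $B$ be an open ball containing their supports, and let $\beta \in
  C_c^\infty(\R^d;[0,1])$ be positive exactly on $B$. For small
  $\theta>0$, the states
  \begin{displaymath}
    \psi_\ell^i = (1-\theta)\, \tilde\rho_\ell^i
    + \theta\, \frac{i\,R}{3n}\, \beta, \qquad \ell = 0,1,
  \end{displaymath}
  have equal masses and are as close as we wish to $\rho_0$ and $\rho_1$.
  The segment joining them lies in $\Omega$ and consists of states
  strictly ordered on $B$. By~\eqref{eq:flat}, $\Lambda$ has zero
  derivative along this segment, so $\Lambda(\psi_1) = \Lambda(\psi_0)$.
  By continuity, $\Lambda(\rho_1) = \Lambda(\rho_0) = 0$.
\end{proof}

\begin{lemma}
  \label{lem:blind}
  For every compact $\cK \subset X_M$, $\bar\rho \in \cO \cap X_M$ and
  $\epsilon>0$, there is a program $f$ with $\norm{S^f\rho_o - \bar\rho}
  \leq \epsilon$ for all $\rho_o \in \cK$.
\end{lemma}

\begin{proof}
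  By Proposition~\ref{prop:sync}, a program $f_1$ maps $\cK \cup
  \{\bar\rho\}$ to a set of diameter at most $\epsilon/2$. The state
  $S^{f_1}\bar\rho$ is ordered. By Proposition~\ref{prop:local}, a
  program $f_2$ brings it within $\epsilon/2$ of $\bar\rho$. Run $f_1$
  and then $f_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
  Clearly, 3.\ implies~2. If~2.\ holds, choose $\rho_o \in \cO \cap X_M$.
  Since $\cO$ is invariant and closed, 1.\ follows.

  Assume~1. Let $f$ be given by Lemma~\ref{lem:blind} and run it on
  $[0,1]$. Choose a finite $\epsilon$-net of $\cK$ in $\cS$. The
  trajectories of $f$ from this net have bounded supports and bounded
  total variation. By Lemma~\ref{lem:agents} and~\eqref{eq:stab}, there
  are finitely many paths $p^1,\ldots,p^N$ whose field brings every
  element of $\cK$ within $4\epsilon$ of $\bar\rho$ at time $1$. After
  rescaling time, the same final states are produced at time $T=N$ by
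  \begin{displaymath}
    V^i(t,x) = \frac1N \sum_{\alpha=1}^N w^i\big(x - p^\alpha(t/N)\big).
  \end{displaymath}
  Split $[0,T]$ into $m$ equal intervals, and each of them into $N$ equal
  parts. During the $\alpha$-th part of each interval, let the single
  agent follow $t \mapsto p^\alpha(t/N)$, except for an initial fraction
  $1/m$ of the time, which it uses to reach this path along a segment.
  This defines a Lipschitz path $p_m$ starting at $p_o$. The fields
  $w^i(x - p_m(t))$ are bounded in $C^2_b$ and converge to $V^i$ in
  distributions. By~5.\ in Lemma~\ref{lem:basic}, for large $m$ the path
  $p_m$ brings all of $\cK$ within $5\epsilon$ of $\bar\rho$. Since
  $\epsilon$ is arbitrary, 3.\ holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
  By Theorem~\ref{thm:one}, controllability is equivalent to $X_M
  \subseteq \cO$. This holds if there are neither twins nor mirror twins.
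  If $i \neq j$ are twins, a state in which $\rho^i$ and $\rho^j$ have
  disjoint supports is not ordered. If they are mirror twins, a state
  with $\rho^i = \rho^j = R$ on a small ball is not ordered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
  The crowd is first captured by a very fast program. The effect of the
  drift is then corrected at regular intervals.

  \paragraph{The reference path.}
  By Lemma~\ref{lem:order}, we may assume that $\bar\rho$ is piecewise
  affine in $t$, with values in $\cS \cap \cO \cap X_M$. Set $\bar v(t) =
  v(t,\bar\rho(t))$. Choose $\zeta_1,\ldots,\zeta_n \in
  C_c^\infty(\R^d;[0,1])$ such that $\zeta_1 = 1$ on the supports of all
  $\bar\rho(t)$ and $\zeta_{i+1} = 1$ near $\spt\zeta_i$. For $\theta \in
  \left]0,1\right[$, let
  \begin{displaymath}
    \psi^i(t) = (1-\theta)\, \bar\rho^i(t)
    + \theta\, \frac{i\,R}{3n}\, \zeta_i .
  \end{displaymath}
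  Below, $C$ denotes constants depending only on $d$, $q$, $v$, $T$,
  $\bar\rho$ and the $\zeta_i$. The path $\psi$ has constant masses, is
  $C$-Lipschitz in $L^1$, and satisfies $\norm{\psi}_{BV} \leq C$ and
  $\norm{\psi - \bar\rho} \leq C\theta$. It is ordered with a margin. For
  twins $i<j$ we have $\psi^j - \psi^i \geq \theta R/(3n)$ near
  $\spt\zeta_i \supseteq \spt\psi^i$, and for mirror twins $\psi^i +
  \psi^j \leq R - \theta R/3$.

  Split $[0,T]$ at the times $t_\ell = \ell\Delta$, with $\Delta \leq 1$.
  Let $\sigma_\ell$ solve~\eqref{eq:V} on $[t_\ell,t_{\ell+1}]$ with
  field $\bar v$ and $\sigma_\ell(t_\ell) = \psi(t_\ell)$. By
  Lemma~\ref{lem:basic},
  \begin{equation}
    \label{eq:ref}
    \norm{\sigma_\ell(t)}_{BV} \leq C, \qquad
    \norm{\sigma_\ell(t) - \psi(t)} \leq C\Delta .
  \end{equation}
  For small $\Delta$, $\sigma_\ell$ is given by the method of
  characteristics. It differs from $\psi(t_\ell)$ by at most $C\Delta$ in
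  $L^\infty$, and the support of each component spreads by at most
  $C\Delta$. Hence $\sigma_\ell(t) \in \cO$, provided that $\Delta$ is
  small enough in terms of $\theta$.

  \paragraph{The strategy.}
  By Lemma~\ref{lem:blind}, a program $f_0$ brings all of $\cK$ within
  $\theta$ of $\bar\rho(0)$. For $\ell \geq 1$, by
  Proposition~\ref{prop:local} and~\eqref{eq:ref}, a program $f_\ell$
  brings $\sigma_{\ell-1}(t_\ell)$ within $\Delta^2$ of $\psi(t_\ell)$,
  along a trajectory that stays within $C\Delta$ of $\psi(t_\ell)$. Fix
  also a finite $\theta$-net of $\cK$ in $\cS$.

  We use as comparison solutions the $\sigma_\ell$, the trajectories of
  $f_0$ from the net, and the trajectory of $f_\ell$ from
  $\sigma_{\ell-1}(t_\ell)$ for each $\ell \geq 1$. They are finitely
  many. Their $BV$ norms are bounded, and the $1$-neighborhoods of their
  supports lie in a ball $B$. Neither the bound nor the ball depends on
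  how fast the programs are run.

  For $0 < \delta < \min\{\tau,\Delta\}$, let $f$ be the program that
  runs $f_\ell$ during $[t_\ell,t_\ell+\delta]$, for each $t_\ell<T$, and
  vanishes at the other times. Choose the agents by
  Lemma~\ref{lem:agents}, with this $f$, $B$, $U$ and $\delta$.

  \paragraph{The error estimate.}
  Let $\rho$ be any solution with datum in $\cK$. It solves~\eqref{eq:V}
  with the sum of $v(t,\rho(t))$ and the field of the agents. Set $e_\ell
  = \norm{\rho(t_\ell) - \sigma_{\ell-1}(t_\ell)}$ for $\ell \geq 1$, and
  $e_0 = C\theta$ with $C$ large enough.

  On $[t_\ell,t_\ell+\delta]$, compare $\rho$ with the trajectory of
  $f_\ell$; for $\ell=0$, start the latter from the element of the net
  closest to $\rho(0)$. Since $v$ is bounded, the integral term
  in~\eqref{eq:stab} is at most $C_*\delta$, where $C_*$ depends on the
  programs but not on $\delta$. We also have
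  $\norm{\sigma_\ell(t_\ell+\delta) - \psi(t_\ell)} \leq C\delta$. Fix
  $\delta$ such that $(C_*+1)\,\delta \leq \Delta^2$. Then
  \begin{align*}
    \norm{\rho(t_\ell+\delta) - \sigma_\ell(t_\ell+\delta)}
    &\leq e_\ell + C\Delta^2 && \mbox{for } \ell \geq 0,
    \\
    \norm{\rho(t) - \psi(t)} &\leq e_\ell + C\Delta
    && \mbox{for } \ell \geq 1,\ t \in [t_\ell,t_\ell+\delta].
  \end{align*}
  On $[t_\ell+\delta,t_{\ell+1}]$, compare $\rho$ with $\sigma_\ell$.
  By~\textbf{(v)} and~\eqref{eq:ref},
  \begin{displaymath}
    \norm{v(t,\rho(t)) - \bar v(t)}_{C^1}
    \leq C \big( \norm{\rho(t) - \sigma_\ell(t)} + \Delta + \theta \big),
  \end{displaymath}
  while the field of the agents contributes at most $C\delta$
  to~\eqref{eq:stab}. By Gr\"onwall's lemma, on this interval
  \begin{displaymath}
    \norm{\rho(t) - \sigma_\ell(t)}
    \leq e^{C\Delta} \big( e_\ell + C\Delta(\Delta+\theta) \big).
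  \end{displaymath}
  In particular, this bounds $e_{\ell+1}$. By induction, $e_\ell \leq
  C(\Delta+\theta)$ for all $\ell$, and therefore $\norm{\rho(t) -
    \bar\rho(t)} \leq C(\Delta+\theta)$ for all $t \in [\delta,T]$. It
  remains to choose first $\theta$ and then $\Delta$ small enough.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:guide}]
  Choose a finite $(\epsilon/3)$-net $\rho_o^1,\ldots,\rho_o^r$ of $\cK$,
  with masses $0 < M_1 \leq \cdots \leq M_r$. Regard its elements as $r$
  twin populations. The target $(\bar\rho_{M_1},\ldots,\bar\rho_{M_r})$
  is ordered, so by Theorem~\ref{thm:one} one path brings each
  $\rho_o^j$ within $\epsilon/3$ of $\bar\rho_{M_j}$. If $\norm{\rho_o -
    \rho_o^j} \leq \epsilon/3$ and $m = \norm{\rho_o}$, monotonicity
  gives $\norm{\bar\rho_m - \bar\rho_{M_j}} = |m - M_j| \leq \epsilon/3$.
  The $L^1$ contraction concludes the proof.
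\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:police}]
  Since $\bar\rho^1 + \bar\rho^2 \leq R$, the state $\bar\rho$ is ordered
  when the groups are not twins. So~1.\ follows from
  Theorem~\ref{thm:many} with a constant target. In case~2., $\rho^1$ and
  $\rho^2$ solve the same scalar conservation law. Hence $\int
  \min\{\rho^1,\rho^2\} = M_1 - \int (\rho^1 - \rho^2)^+$ is
  nondecreasing, by Lemma~\ref{lem:basic}.
\end{proof}

\end{document}
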